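# Approximate Single-Crossing with Value Queries: A Nearly Tight Lower Bound for Single-Item Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study welfare maximization in single-item auctions with interdependent values. Under single-crossing, the optimal welfare can be obtained truthfully. Eden, Feldman, Fiat and Goldner [2018] introduced a relaxation, $c$-single-crossing, in which a bidder's signal may raise a rival's value up to $c$ times as much as her own. The best known approximation for $n$ bidders under this condition is $O(c\log n)$, due to Feldman [2026]. The best published lower bound for randomized mechanisms is $c$.

We determine the approximation ratio up to a factor $O(\log\log n)$ for mechanisms that access the valuations through value queries, where the number of queries may be any function of $n$ and $c$ but does not grow with the signal spaces. For every $1<c\le n^{1-\delta}$, every such mechanism has ratio $\Omega(c\log n/\log\log n)$, even if it is only truthful in expectation. Feldman's upper bound needs just $n$ queries. The lower bound does not weaken as $c$ tends to $1$, although for $c=1$ a single query gives the optimal welfare.

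## 1 Introduction

In many auctions, what a bidder is willing to pay depends on what the other bidders know. The interdependent values model of Milgrom and Weber [10] captures this. Bidder $i$ holds a private signal $s_i$, and her value is a publicly known function $v_i(s_1,\dots,s_n)$ of all the signals. Welfare can be maximized truthfully under *single-crossing*, which requires each signal to affect its owner's value at least as much as anyone else's [1, 2, 9]. Without any such condition, no truthful mechanism has a better worst-case guarantee than giving the item to a random bidder [3].

**Approximate single-crossing.** Eden, Feldman, Fiat and Goldner [3] proposed to measure how badly single-crossing fails. Valuations are *$c$-single-crossing* if raising $s_i$ increases every value by at most $c$ times the increase in $v_i$. They gave a deterministic $c(n-1)$-approximation, a randomized $2c^{3/2}\sqrt n$-approximation, and a lower bound for randomized mechanisms that tends to $c$.

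Feldman [6] recently improved the randomized guarantee to $O(c\log n)$. She also gave a guarantee that depends only on $c$ and the number of signal levels, and asked whether a factor depending on $c$ alone is possible. The question, then, is how the loss depends on the number of bidders.

**Value queries.** We study this question for mechanisms that learn about the valuations by evaluating them at signal profiles of their choice. The number of evaluations may be any function of $n$ and $c$, but may not depend on how fine the signal spaces are. This is a natural requirement when signals are real numbers.

Much of the literature meets this requirement. The mechanisms for submodular valuations in [4, 8] and the sampling rules behind the logarithmic bound in [6] only evaluate profiles obtained from the reports by setting some signals to zero. There are at most $2^n$ such profiles.

### 1.1 Our Results

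We show that the logarithmic loss is essentially unavoidable in this model.

**Theorem 1** (Theorem 4.1). Let $c>1$, let $q$ be any integer, and let the signal spaces be sufficiently large. As $n/c\to\infty$, every truthful-in-expectation mechanism for $c$-single-crossing valuations that makes at most $q$ value queries has approximation ratio at least
$$\Big(\frac1{16}-o(1)\Big)\cdot\frac{c\,\ln(n/c)}{\ln\ln(n/c)}.$$

The queries may be adaptive and randomized, and may be made at arbitrary profiles. Queries used only to compute payments are not counted. Together with Feldman's mechanism, Theorem 1 gives the following.

**Corollary 2.** Fix $\delta>0$. Let $1<c\le n^{1-\delta}$ and $q\ge n$, and let signals be real numbers. The optimal ratio of $q$-query mechanisms is $\Omega(c\log n/\log\log n)$ and $O(c\log n)$. This holds both for universal truthfulness and for truthfulness in expectation.

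So in this model the answer to Feldman's question is negative for every $c>1$. There is also a discontinuity at $c=1$, where one query suffices to maximize welfare.

The proof has two parts. The first removes the queries. We describe an instance by a *template*, which lists the values obtained when each subset of the bidders lower their signals. We then hide the amount by which a signal must be lowered at a random scale. A mechanism with few queries almost never probes that scale. Its allocation is therefore, on average, a function of the template, and this function is almost monotone.

The second part builds hard templates. Bidders are arranged in ranks, with far more bidders at each rank than at the rank above it. Raising the signal of a bidder of rank $r$ leads to a template that many bidders of rank $r-1$ could equally have reached from rank $r$. They cannot all keep the item there, so rank $r$ receives little probability. The difficulty is to make this true at all ranks at once while respecting $c$-single-crossing. We do so by letting a missing signal hurt higher ranks more than lower ones.

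**What is not proved.** A factor $O(\log\log n)$ remains between the bounds in Corollary 2. For $K+1$ signal levels, our lower bound covers up to about $\log\log K/\log n$ queries. It says nothing about mechanisms that search the signal spaces more thoroughly, so it does not answer Feldman's question for mechanisms with unrestricted access to the valuations. We also do not determine the optimal deterministic ratio.

### 1.2 Related Work

The closest works are Eden et al. [3] and Feldman [6]. The lower bound of $c$ in [3] uses $n$ profiles, each with a different high-value bidder, that all lie one step below a common profile. Our Lemma 4.3 is an instance of their argument. Our Lemma 4.4 makes an argument of the same kind work simultaneously at many value levels.

Feldman [6] also shows that bounded signal spaces admit a ratio independent of $n$ under universal truthfulness, so some assumption on the size of the signal spaces is necessary in Theorem 1. Her lower bound of $3$ for universally truthful mechanisms with submodular valuations also draws signal levels at a random scale. There the purpose is to balance averages, whereas we use a random scale to hide information from queries.

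A parallel line of work assumes submodularity over signals and obtains constant factors [4, 6, 8]. If both that assumption and $c$-single-crossing hold, a deterministic $c$-approximation exists [6]. Eden, Goldner and Zheng [5] study valuation functions that are themselves private, and show that single-crossing does not help there. In our setting the valuation functions are not reported by the bidders, and the obstacle is only the cost of inspecting them. Loiseau, Mauras and Xu [7] study the complexity of computing the best mechanism for a given instance.

## 2 Preliminaries

### 2.1 Interdependent Valuations and Truthful Mechanisms

One item is sold to a set $N=[n]$ of $n\ge2$ bidders. Each bidder has a private signal in a set $\Sigma\subseteq[0,\infty)$ that contains $\{0,1,\dots,K\}$. This covers finite signal spaces and, after rescaling, intervals. A valuation profile is a map $v:\Sigma^n\to\mathbb R_+^n$, and $v_i(s)$ is bidder $i$'s value at the signal profile $s$. A *value query* at $z\in\Sigma^n$ returns the whole vector $v(z)$.

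A *$q$-query mechanism* knows $n$, $c$ and $\Sigma$. Given reports $s$, it makes at most $q$ value queries and then selects at most one winner. It may be adaptive and randomized. We write $x_i(v,s)$ for the probability that $i$ wins. The mechanism is an *$\alpha$-approximation* on a class of valuation profiles if
$$\sum_i x_i(v,s)\,v_i(s)\ \ge\ \frac1\alpha\max_i v_i(s)$$
for every $v$ in the class and every $s$.

**Definition 2.1 (Truthfulness).** A mechanism is *truthful in expectation* on a class if, for every $v$ in the class, there are expected payments $p_i$ such that for all $i$, $s$ and $s_i'$,
$$x_i(v,s)\,v_i(s)-p_i(s)\ \ge\ x_i(v,(s_i',s_{-i}))\,v_i(s)-p_i(s_i',s_{-i}).$$
It is *universally truthful* if this holds for every outcome of its random choices.

We use only the following standard consequence [11].

**Lemma 2.1.** Suppose that the mechanism is truthful in expectation, that $s$ and $s'$ differ only in coordinate $j$, and that $v_j(s')>v_j(s)$. Then $x_j(v,s')\ge x_j(v,s)$.

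*Proof.* Add the constraint that $j$ does not gain by reporting $s'_j$ at $s$ to the constraint that she does not gain by reporting $s_j$ at $s'$. This gives $(x_j(v,s')-x_j(v,s))(v_j(s')-v_j(s))\ge0$. ∎

### 2.2 Approximate Single-Crossing

For each bidder $i$, define the convex cone
$$C_i=\{d\in\mathbb R^n:\ 0\le d_k\le c\,d_i\text{ for all }k\in N\}.$$

**Definition 2.2 ($c$-single-crossing [3]).** A profile $v$ is *$c$-single-crossing* ($c$-SC) if $v(s_i',s_{-i})-v(s)\in C_i$ for all $i$, $s$ and $s_i'>s_i$.

This definition includes monotonicity of the valuations. From now on, truthfulness and approximation refer to the class of all $c$-SC profiles. We will use the following observation repeatedly:
$$\text{if all entries of $d$ lie in $[a,ca]$ for some $a\ge0$, then $d\in C_i$ for every $i$.}\tag{1}$$

### 2.3 The Known Upper Bound

The next proposition is Feldman's Theorem 5.1 [6], with a slightly weaker constant. We reproduce her argument only to show how few queries it needs.

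**Proposition 2.1 (Feldman [6]).** There is a universally truthful $n$-query mechanism with ratio $1+c\sum_{k=2}^n1/k$.

*Proof.* Draw $k\in[n]$ with weight $1$ for $k=1$ and weight $c/k$ for $k\ge2$. Then draw a uniformly random set $G$ of $k$ bidders. If $k=1$, its only member wins. Otherwise, query $v(0,s_{-i})$ for each $i\in G$, and select the $i\in G$ minimizing
$$h_i=\max_{l\in G\setminus\{i\}}v_l(0,s_{-i}),$$
breaking ties by index. Raising $s_i$ leaves $h_i$ unchanged and weakly increases every other $h_l$. The rule is therefore monotone, and it is truthful when the winner pays the infimum of her values over her winning reports.

Let $a$ have the highest value in $G$, and let $\gamma$ be the gap between the two highest values in $G$. If $a$ wins, her value is at least $\gamma$. If $w\ne a$ wins, then $v_a(s)-c\,v_w(s)\le h_w\le h_a\le v_a(s)-\gamma$. In both cases the winner's value is at least $\gamma/c$.

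Let $\mu_k$ be the expected highest value among $k$ random bidders. Deleting a random member of $G$ shows that $\mu_k-\mu_{k-1}=\mathbb E[\gamma]/k$. The weighted sum of the expected welfares is thus at least $\mu_1+\sum_{k\ge2}(\mu_k-\mu_{k-1})=\max_iv_i(s)$. ∎

## 3 From Value Queries to Templates

In this section we show that a mechanism with few queries induces an almost monotone allocation rule on a simple class of objects. Throughout, $c>1$.

**Definition 3.1 (Templates and lifts).** A *template* is a map $f:2^N\to\mathbb R_+^n$ such that $f(S\cup\{i\})-f(S)\in C_i$ for all $S$ and all $i\notin S$. A template $g$ is a *$j$-lift* of a template $f$ if

- $g(S)=f(S)$ whenever $j\notin S$;
- $g(S)-f(S)\in C_j$ whenever $j\in S$; and
- $g_j(N)>f_j(N)$.

One should read $f(S)$ as the vector of values when the bidders in $S$ keep their signals and the others lower theirs. A $j$-lift describes the same auction after $j$ has raised her signal.

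**Theorem 3.1.** Let $K\ge16^{(n+1)^{q+3}}$, and suppose that some $q$-query mechanism is truthful in expectation and is an $\alpha$-approximation. Then for every finite family $\mathcal F$ of templates there is a map $X:\mathcal F\to[0,1]^n$ such that, for all $f,g\in\mathcal F$:

1. $\sum_iX_i(f)\le1$;
2. $\sum_iX_i(f)f_i(N)\ge\frac1\alpha\max_if_i(N)$;
3. $X_j(f)\le X_j(g)+1/n^2$ whenever $g$ is a $j$-lift of $f$.

The proof has three steps. Lemma 3.1 turns a template into a valuation profile of any given width. Lemma 3.2 shows that the mechanism rarely probes a random width. Lemma 3.3 shows that, unless it does, truthfulness links a template to its lifts.

**The embedding.** Let $M>0$ be an upper bound on all entries of all templates in $\mathcal F$, and put $\Lambda=cM/(c-1)$. Since $c(\Lambda-M)=\Lambda$, observation (1) gives
$$\Lambda\mathbf 1-f(S)\in C_i\qquad\text{for all }f\in\mathcal F,\ S\subseteq N,\ i\in N.\tag{2}$$

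Fix a *center* $t\in\{0,\dots,K\}^n$ and a *width* $\varepsilon>0$. At a profile $z$, call bidder $i$

- *absent* if $z_i<t_i-\varepsilon$;
- *present* if $t_i-\varepsilon\le z_i<t_i+\varepsilon$;
- *overflowing* if $z_i\ge t_i+\varepsilon$.

Define $v^{f,t,\varepsilon}(z)=\Lambda\mathbf 1$ if some bidder is overflowing. Otherwise, define $v^{f,t,\varepsilon}(z)=f(S)$, where $S$ is the set of present bidders.

**Lemma 3.1.** For $f\in\mathcal F$, the profile $v^{f,t,\varepsilon}$ is $c$-SC, and $v^{f,t,\varepsilon}(t)=f(N)$.

*Proof.* Raising $z_i$ changes the value vector by $0$, by $f(S\cup\{i\})-f(S)$, or by $\Lambda\mathbf1-f(S)$, for some $S$. Each of these lies in $C_i$, by Definition 3.1 and (2). At $z=t$, all bidders are present. ∎

Put $R=(n+1)^{q+3}$ and $W=R\cdot4^R$, so that $2W\le16^R\le K$. We use the widths $\varepsilon=4^r$ for $r\in\{0,\dots,R-1\}$.

Consider the run of the mechanism on the valuations $v^{f,t,4^r}$ and the reports $t$. Let $x_j(f,t,r)$ be the probability that $j$ wins. Let $\pi_j(f,t,r)$ be the probability that some query $z$ of the run is *$j$-sharp*, meaning that
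$$4^r\le|z_j-t_j|\le3\cdot4^r.$$

**Lemma 3.2.** For all $f$, $t$ and $j$, the average of $\pi_j(f,t,r)$ over $r$ is at most $(n+1)^q/R$.

*Proof.* Fix the random choices of the mechanism, and consider a fixed query $z$. As $r$ grows, each bidder changes her status at $z$ at most once, from absent or overflowing to present. So the answer to $z$ takes at most $n+1$ values as $r$ varies.

The reports do not depend on $r$, and each query is determined by the previous answers. Over all $r$ together, there are therefore at most $(n+1)^{k-1}$ possibilities for the $k$-th query, and at most $(n+1)^q$ distinct queries in total.

The intervals $[4^r,3\cdot4^r]$ are pairwise disjoint, so each of these queries is $j$-sharp for at most one $r$. Hence at most $(n+1)^q$ of the $R$ runs contain a $j$-sharp query. Averaging over the random choices completes the proof. ∎

**Lemma 3.3.** Let $f,g\in\mathcal F$, where $g$ is a $j$-lift of $f$. Let $t\in[W]^n$ and $\varepsilon=4^r$, and let $t'=t+2\varepsilon e_j$. Then
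$$x_j(f,t,r)\ \le\ x_j(g,t',r)+\pi_j(g,t',r)+\pi_j(f,t,r).$$

*Proof.* Note that $t'_j\le2W\le K$, so $t'$ is a valid report. We define a profile $w$ that resembles $f$ around $t$ and resembles $g$ around $t'$.

Put $w(z)=\Lambda\mathbf1$ if $z_j\ge t_j+3\varepsilon$, or if $z_i\ge t_i+\varepsilon$ for some $i\neq j$. Otherwise let $S=\{i\in N:z_i\ge t_i-\varepsilon\}$, and put
$$w(z)=\begin{cases}f(S)&\text{if }z_j<t_j+\varepsilon,\\ g(S)&\text{if }z_j\ge t_j+\varepsilon.\end{cases}$$

The profile $w$ is $c$-SC. Indeed, raising a coordinate $i$ changes $w$ by a sum of vectors of three kinds:

- increments of $f$ or $g$ in direction $i$;
- vectors as in (2);
- only when $i=j$, a vector $g(S)-f(S)$ with $j\in S$.

All of these lie in $C_i$. Moreover, $w_j(t')=g_j(N)>f_j(N)=w_j(t)$. Lemma 2.1 therefore gives
$$x_j(w,t)\le x_j(w,t').\tag{3}$$

The profiles $w$ and $v^{f,t,\varepsilon}$ agree at $z$ unless $z_j-t_j\in[\varepsilon,3\varepsilon)$. With the same random choices and the reports $t$, the runs on these two profiles are thus identical unless the run on $v^{f,t,\varepsilon}$ makes a $j$-sharp query. So
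$$x_j(f,t,r)\le x_j(w,t)+\pi_j(f,t,r).$$

Likewise, $w$ and $v^{g,t',\varepsilon}$ agree at $z$ unless $z_j-t'_j\in[-3\varepsilon,-\varepsilon)$. For $z_j<t_j-\varepsilon$, this uses the fact that $f$ and $g$ agree on sets not containing $j$. So
$$x_j(w,t')\le x_j(g,t',r)+\pi_j(g,t',r).$$
Combining these two inequalities with (3) proves the lemma. ∎

*Proof of Theorem 3.1.* Let $t$ be uniform in $[W]^n$, and let $r$ be independent of $t$ and uniform in $\{0,\dots,R-1\}$. Define $X_j(f)=\mathbb E[x_j(f,t,r)]$. Properties 1 and 2 hold for each $t$ and $r$ by Lemma 3.1, and hence on average.

For property 3, take expectations in Lemma 3.3. For each $r$, the total variation distance between the laws of $t'$ and $t$ is $2\cdot4^r/W\le1/(2R)$. The function $x_j+\pi_j$ takes values in $[0,2]$, so replacing $t'$ by $t$ changes its expectation by at most $1/R$. By Lemma 3.2,
$$X_j(f)\le X_j(g)+\frac{2(n+1)^q+1}{R}\le X_j(g)+\frac3{(n+1)^3}\le X_j(g)+\frac1{n^2}.\qquad∎$$

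## 4 A Nearly Tight Lower Bound

In this section we construct templates on which every almost monotone rule obtains low welfare.

**Theorem 4.1.** Let $c>1$, and let $L\ge1$ be an integer with $n\ge c\,(L+1)^{4(L+1)}$. If $K\ge16^{(n+1)^{q+3}}$, then every $q$-query mechanism that is truthful in expectation for $c$-SC valuations has approximation ratio at least $(cL+2)/4$.

Lemma 4.1 gives a condition under which several templates have a common lift. We then define the hard templates and verify in Lemma 4.2 that they are valid. Lemmas 4.3 and 4.4 use common lifts to bound the probability that a valuable bidder wins.

**Definition 4.1.** Let $D\subseteq N$ be nonempty. Templates $(f^j)_{j\in D}$ *compete* if, for all distinct $j,l\in D$ and every $S$ with $l\notin S$:

- (a) $f^l(S)=f^j(S)$ if $j\notin S$;
- (b) $f^l(S)-f^j(S)\in C_j$ if $j\in S$.

**Lemma 4.1.** If $(f^j)_{j\in D}$ compete, then some template $g$ is a $j$-lift of $f^j$ for every $j\in D$.

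*Proof.* Let $M>0$ bound all entries of the templates $f^j$, and put $H=(c+1)M/(c-1)$. Then $H+M=c(H-M)$ and $H>M$. By (1), every vector with entries in $[H-M,H+M]$ lies in every cone $C_i$.

Fix $j_0\in D$ and define
$$g(S)=\begin{cases}f^l(S)&\text{if }l\in D\setminus S,\\ f^{j_0}(S)+H\mathbf1&\text{if }D\subseteq S.\end{cases}$$
By (a), the first case does not depend on the choice of $l$.

To see that $g$ is a template, consider $g(S\cup\{i\})-g(S)$ for $i\notin S$. If $S\cup\{i\}$ misses some $l\in D$, this is an increment of $f^l$. If $D\subseteq S$, it is an increment of $f^{j_0}$. In the remaining case, its entries lie in $[H-M,H+M]$. It therefore always belongs to $C_i$.

Now fix $j\in D$. If $j\notin S$, then $g(S)=f^j(S)$. If $j\in S$ and $S$ misses some $l\in D$, then $g(S)-f^j(S)\in C_j$ by (b). If $D\subseteq S$, the entries of $g(S)-f^j(S)$ lie in $[H-M,H+M]$, so this vector is in $C_j$ and is strictly positive. Thus $g$ is a $j$-lift of $f^j$. ∎

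**The hard templates.** Put
$$\rho=L(L+1),\qquad B=\sum_{r=0}^L\rho^{L-r},\qquad m=\lceil2cLB\rceil.$$
We have $B\le2\rho^L$, $m\le3cLB$ and $12L\le(L+1)^4$. Hence
$$Bm\le12cL\rho^{2L}\le c(L+1)^{4(L+1)}\le n.$$
Fix $B$ disjoint *blocks* of $m$ bidders each. The remaining bidders have value $0$ in every hard template and do not affect the others.

A hard template is specified by two choices:

- a *ranking* $\sigma$, which gives each block a rank in $\{0,\dots,L\}$ so that exactly $\rho^{L-r}$ blocks have rank $r$;
- a choice $\lambda$ of one *leader* $\lambda(A)\in A$ in each block $A$.

Put $\kappa_i=c$ if $i$ is a leader and $\kappa_i=1$ otherwise. A block $A$ is *complete* in $S$ if $A\subseteq S$. The *score* of a complete block is its rank, minus a penalty for each incomplete block:
$$F^\sigma_A(S)=\sigma(A)-\sum_{\text{blocks }E\not\subseteq S}\theta\big(\sigma(A),\sigma(E)\big),\qquad
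\theta(a,b)=\begin{cases}2&a>b,\\1&a=b,\\0&a<b.\end{cases}$$
Write $y^+=\max(y,0)$. For a bidder $i$ in block $A$, define
$$f^{\sigma,\lambda}_i(S)=\begin{cases}2+\kappa_i\,F^\sigma_A(S)^+&\text{if }A\subseteq S,\\0&\text{otherwise.}\end{cases}$$
At $S=N$, a bidder $i$ in a block of rank $r$ has value $2+\kappa_ir$. The highest value is therefore $2+cL$.

**Lemma 4.2.** Every $f^{\sigma,\lambda}$ is a template.

*Proof.* Add a bidder $i$ to $S$. Nothing changes unless this completes her block $A$, so suppose that it does. Let $y=F^\sigma_A(S\cup\{i\})^+$. Bidder $i$ gains at least $2+y$, and every member of $A$ gains between $0$ and $2+cy$. The score of every other complete block rises by at most $2$, so its members gain between $0$ and $2c$. All of these gains are at most $c(2+y)$. ∎

There are finitely many competing tuples of hard templates. Let $\mathcal F$ consist of the hard templates, together with one common lift from Lemma 4.1 for each such tuple. Fix a mechanism as in Theorem 4.1, with ratio $\alpha$, and let $X$ be the map given by Theorem 3.1 for $\mathcal F$. If hard templates $(f^j)_{j\in D}$ compete and $g$ is their common lift, then
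$$\sum_{j\in D}X_j(f^j)\ \le\ \sum_{j\in D}X_j(g)+\frac{|D|}{n^2}\ \le\ 2.\tag{4}$$

For a block $A$, write $X_A=\sum_{j\in A}X_j$. From now on, $\sigma$ and $\lambda$ are independent and uniformly random. We first show that leaders rarely win.

**Lemma 4.3.** $\displaystyle\mathbb E\Big[\sum_AX_{\lambda(A)}(f^{\sigma,\lambda})\Big]\le\frac{2B}m.$

*Proof.* Fix a block $A$, the ranking, and the leaders of all the other blocks. For $j\in A$, let $f^j$ be the hard template in which $j$ leads $A$. These $m$ templates agree on every $S$ in which $A$ is incomplete, so they compete. By (4), the average of $X_j(f^j)$ over $j\in A$ is at most $2/m$. Now sum over the blocks. ∎

The next lemma is the heart of the construction. It shows that all blocks of positive rank rarely win.

**Lemma 4.4.** For every $r\in\{1,\dots,L\}$, $\displaystyle\ \mathbb E\Big[\sum_{A:\,\sigma(A)=r}X_A(f^{\sigma,\lambda})\Big]\le\frac2\rho.$

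*Proof.* Fix $\lambda$. Group the pairs $(\sigma,A)$ with $\sigma(A)=r$ according to the set of blocks
$$\mathcal D=\{A\}\cup\sigma^{-1}(r-1)$$
and the restriction of $\sigma$ to the blocks outside $\mathcal D$. Each group consists of $|\mathcal D|=\rho^{L-r+1}+1$ pairs $(\sigma^A,A)$, one for each $A\in\mathcal D$. Here $\sigma^A$ gives rank $r$ to $A$ and rank $r-1$ to the rest of $\mathcal D$.

Fix a group, and let $D$ be the union of the blocks in $\mathcal D$. For $j\in A\in\mathcal D$, put $f^j=f^{\sigma^A,\lambda}$. We claim that $(f^j)_{j\in D}$ compete.

Let $j\in A$ and $l\in A'$, with $l\notin S$. If $A=A'$, then $f^j=f^l$ and there is nothing to check. So assume $A\ne A'$. Then $A'$ is incomplete in $S$, and $\sigma^{A'}$ is obtained from $\sigma^A$ by exchanging the ranks of $A$ and $A'$.

*Case 1: $A$ is incomplete in $S$.* The two rankings agree on the complete blocks, and they give the same multiset of ranks to the incomplete blocks. Hence $f^l(S)=f^j(S)$. This proves (a), and it proves (b) in this case.

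*Case 2: $A$ is complete in $S$.* Let $P(e)$ be the sum of $\theta(e,\sigma^A(E))$ over the incomplete blocks $E\ne A'$. These blocks have the same ranks under both rankings, and $P$ is nondecreasing in $e$. Put
$$a=r-2-P(r),\qquad b=r-1-P(r-1),$$
so that $b\ge a+1$. When we pass from $\sigma^A$ to $\sigma^{A'}$, the rank of $A$ falls from $r$ to $r-1$, and the rank of the incomplete block $A'$ rises from $r-1$ to $r$. The scores of the complete blocks change as follows.

| Complete block | Score under $\sigma^A$ | Score under $\sigma^{A'}$ |
|---|---|---|
| $A$ | $a$ | $b$ |
| another block of rank $r$ | $a$ | $a+1$ |
| another block of rank $r-1$ | $b-1$ | $b$ |
| a block of rank $e>r$ | $e-2-P(e)$ | unchanged |
| a block of rank $e<r-1$ | $e-P(e)$ | unchanged |

Every score that changes moves upward within $[a,b]$, and the score of $A$ moves across this whole interval. So every entry of $f^l(S)-f^j(S)$ lies in $[0,\,c(b^+-a^+)]$, while entry $j$ equals $\kappa_j(b^+-a^+)\ge b^+-a^+$. This vector belongs to $C_j$, which proves (b) and the claim.

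By (4), $\sum_{A\in\mathcal D}X_A(f^{\sigma^A,\lambda})\le2$ for every group. The average of $X_A(f^{\sigma,\lambda})$ over all pairs $(\sigma,A)$ with $\sigma(A)=r$ is therefore at most $2/\rho^{L-r+1}$. Every ranking has exactly $\rho^{L-r}$ blocks of rank $r$, and the lemma follows. ∎

We can now prove the main theorem.

*Proof of Theorem 4.1.* At $S=N$, a non-leader in a block of rank $r$ has value $2+r$, and a leader has value at most $2+r+cL$. By property 1 of Theorem 3.1 and Lemmas 4.3 and 4.4,
$$\mathbb E\Big[\sum_iX_i(f^{\sigma,\lambda})\,f^{\sigma,\lambda}_i(N)\Big]\ \le\ 2+\sum_{r=1}^L\frac{2r}\rho+cL\cdot\frac{2B}m\ \le\ 2+1+1=4.$$
By property 2, the left-hand side is at least $(2+cL)/\alpha$. Hence $\alpha\ge(cL+2)/4$. ∎

To obtain Theorem 1, put $y=\ln(n/c)$ and $L+1=\lfloor y/(4\ln y)\rfloor$. For large $y$ we have $L\ge1$ and $4(L+1)\ln(L+1)\le y$, so Theorem 4.1 applies. Corollary 2 follows from Theorem 1 and Proposition 2.1.

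**Remark.** Some papers require $v_i$ to be strictly increasing in $s_i$. To meet this requirement, add $\beta z_i$ to bidder $i$'s value at $z$ in every profile of Section 3, for a small $\beta>0$. This preserves $c$-single-crossing. The added term is the same in all the profiles, so it reveals nothing to the mechanism. It changes the values at the reports we use by at most $\beta K$, and letting $\beta\to0$ gives the same lower bound.
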